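\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\V}{\mathcal V}
\newcommand{\lap}{\mathcal L}
\newcommand{\I}{\mathbf I}
\newcommand{\sln}{\mathrm{SL}(n)}
\newcommand{\convs}{\operatorname{Conv}_{sc}(\R^n)}
\newcommand{\convf}{\operatorname{Conv}(\R^n;\R)}
\newcommand{\lcsc}{\operatorname{LC}_{sc}(\R^n)}
\newcommand{\FF}{F(\R^n;\R)}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\epic}{\overset{\operatorname{epi}}{\longrightarrow}}
\newcommand{\dif}{\,\mathrm d}

\title{\bf An elementary proof of Li's characterizations of the Legendre and Laplace transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

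\begin{document}
\maketitle

\begin{abstract}
Jin Li proved that for $n\ge3$ a continuous, $\sln$ contravariant valuation on super-coercive convex functions that interchanges translations and dual translations is the Legendre transform plus a constant.
We give a short proof that uses no classification or structure theorem for valuations and works for all $n\ge2$.
Its main step is to write a simplex as the difference of two very long simplices.
We also obtain, for all $n\ge 2$, Li's characterizations of the duality transform, the Laplace transform and the identity transform.
\end{abstract}

\section{Introduction}

Many operators of convex geometry are determined by the valuation property together with their behavior under affine maps.
Results of this type are now also known for functionals on convex functions \cite{CLM19,Mus21} and for transforms of functions \cite{LM17,Li23}.
The Legendre transform was characterized by Artstein-Avidan and Milman \cite{AM09} as an order-reversing isomorphism, and by Li \cite{Li23} as a valuation.
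The purpose of this paper is to prove Li's theorem by elementary means.

We write $\convs$ for the set of lower semi-continuous convex functions $u:\R^n\to\R\cup\{\infty\}$ with $u\not\equiv\infty$ and $u(x)/|x|\to\infty$ as $|x|\to\infty$, and $\FF$ for the set of all real functions on $\R^n$.
The \emph{Legendre transform} is given by
\[
u^*(x)=\sup_{y\in\R^n}\big(x\cdot y-u(y)\big).
\]
A map $\Z$ from $\convs$ to $\R$ or to $\FF$ is a \emph{valuation} if
\[
\Z(u\vee v)+\Z(u\wedge v)=\Z u+\Z v
\]
whenever $u$, $v$, their pointwise maximum $u\vee v$ and their pointwise minimum $u\wedge v$ lie in $\convs$.
It is \emph{continuous} if it takes epi-convergence (see \S\ref{s2}) to pointwise convergence.
Put $\tau_yu(x)=u(x-y)$ and $\ell_y(x)=x\cdot y$.
A transform $\Z:\convs\to\FF$ is \emph{$\sln$ contravariant} if $\Z(u\circ\phi^{-1})=(\Z u)\circ\phi^t$ for all $u$ and all $\phi\in\sln$, and a \emph{translation conjugation} if
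\[
\Z(\tau_yu)=\Z u+\ell_y,\qquad \Z(u+\ell_y)=\tau_y\Z u
\]
for all $u$ and all $y\in\R^n$.
For $n\ge3$, the following is the main result of \cite{Li23}, Theorem 1.1 there.

\begin{thm}\label{thm:leg}
Let $n\ge2$. The continuous, $\sln$ contravariant valuations $\Z:\convs\to\FF$ that are translation conjugations are exactly the transforms
\[
\Z u=u^*+c,\qquad c\in\R.
\]
\end{thm}

The planar case was set aside in \cite{Li23}. The dimension cannot be lowered further.

\medskip
\noindent\textbf{Example.}
For $n=1$, the transform $\Z u(x)=\frac12\big(u^*(x-1)+u^*(x+1)\big)$ has all the properties listed in Theorem \ref{thm:leg}, but it is not of the form $u^*+c$.
\medskip

There are two companion results on $\lcsc=\{e^{-u}:u\in\convs\}$.
A transform $\Z$ on this space is called continuous, $\sln$ contravariant, or a valuation if $u\mapsto\Z(e^{-u})$ has that property.
The \emph{dual} and the \emph{Laplace transform} of $f=e^{-u}$ are
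\[
f^\circ=e^{-u^*},\qquad \lap f(x)=\int_{\R^n}e^{x\cdot y}f(y)\dif y.
\]
For $n\ge3$, the next two statements are \cite[Theorems 1.2 and 1.3]{Li23}.

\begin{thm}\label{thm:dual}
Let $n\ge2$. The continuous, $\sln$ contravariant valuations $\Z:\lcsc\to\FF$ with
\[
\Z(\tau_yf)=e^{-\ell_y}\Z f,\qquad \Z(e^{-\ell_y}f)=\tau_y\Z f
\]
for all $f$ and $y$ are exactly the transforms $\Z f=cf^\circ$ with $c\in\R$.
\end{thm}

\begin{thm}\label{thm:lap}
Let $n\ge2$. The continuous, $\sln$ contravariant valuations $\Z:\lcsc\to\FF$ with
\[
\Z(\tau_yf)=e^{\ell_y}\Z f,\qquad \Z(e^{-\ell_y}f)=\tau_y\Z f
\]
for all $f$ and $y$ are exactly the transforms $\Z f=c_1/f^\circ+c_2\lap f$ with $c_1,c_2\in\R$.
\end{thm}

The proofs in \cite{Li23} study $\Z u(x)$ for $x$ different from the origin $o$.
They start from the classification of $\sln$ covariant function-valued valuations on polytopes \cite{Li21}, which is the source of the restriction $n\ge3$.
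They then solve a series of functional equations and remove the remaining unwanted terms with special sequences of functions.
(This also gives variants with additional parameters, which we do not discuss.)

We look only at $x=o$.
For $\Z$ as in Theorem \ref{thm:leg}, the real-valued valuation $u\mapsto\Z u(o)-u^*(o)$ determines $\Z$, and it is invariant under $\sln$, translations and the addition of constants.
To see that it is constant, it is enough to consider an affine function on a simplex.
Prolonging a descending edge by $k$ times its length exhibits the simplex as the difference of two simplices of volume $O(k)$.
Volume-preserving maps reduce their diameters to $O(k^{1/n})$, while the function rises by order $k$ from the lowest vertex to each of the others.
As $k\to\infty$, both pieces therefore collapse to the indicator function of a point.

The closest earlier result on real-valued valuations is due to Knoerr \cite{Kno21}.
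He proved, in the dual setting of finite convex functions, that continuous valuations with the three invariances above are constant.
So Theorem \ref{thm:leg} could also be deduced from his theorem and the reduction in \S\ref{s4}.
His proof uses McMullen's homogeneous decomposition, polarization, and the supports of Goodey--Weil distributions.
Lemma \ref{lem:key} replaces this theory by the single cut just described, and its weaker hypothesis also covers Theorem \ref{thm:dual}.
Related classifications of non-negative valuations on other spaces of convex functions are given in \cite{CLM19,Mus21}.

Several auxiliary ideas are borrowed, although we prove what we need.
The observation that the two translations commute up to an additive constant is used in \cite[\S5]{Li23}.
The reduction to affine functions on polytopes appears in the work of Colesanti, Ludwig and Mussnig \cite{CLM20}.
Additivity under dissections, and the derivation of Cauchy's equation by cutting a simplex, are standard for valuations on polytopes; see, e.g., Ludwig and Reitzner \cite{LR17}.

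In \S\ref{s2} we fix notation and check that the transforms in the theorems have the stated properties.
Real-valued valuations are treated in \S\ref{s3}, and the theorems are deduced in \S\ref{s4}.
The identity transform is the subject of \S\ref{s5}.

\section{Preliminaries and Notation}\label{s2}

Square brackets denote convex hulls, $V_n$ is volume, $e_1,\dots,e_n$ is the standard basis, and $\Delta=[o,e_1,\dots,e_n]$.
All simplices are $n$-dimensional.
A \emph{dissection} of an $n$-dimensional polytope is a representation of it as a finite union of $n$-dimensional polytopes with disjoint interiors.
The indicator function $\I_P$ equals $0$ on $P$ and $\infty$ elsewhere, and $\I_o=\I_{\{o\}}$.
We put $\dom u=\{u<\infty\}$ and $\epi u=\{(x,t)\in\R^{n+1}:u(x)\le t\}$, and write $\convf$ for the set of finite convex functions.
Every $u\in\convs$ attains its minimum, and
\begin{equation}\label{eq:min}
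u^*(x)=(u-\ell_x)^*(o)=-\min(u-\ell_x).
\end{equation}

\emph{Epi-convergence} $u_k\epic u$ means that, for each $x$, we have $\liminf u_k(x_k)\ge u(x)$ for all sequences $x_k\to x$, and $u_k(x_k)\to u(x)$ for at least one of them.
This is the same as Kuratowski convergence of the epigraphs \cite[Proposition 7.2]{RW98}.
We need three facts. The first is immediate from the definition.

\begin{itemize}
\item[(E1)] If $u_k(o)=\min u_k=t$ for all $k$, and $u_k(x_k)\to\infty$ whenever $x_k\to x\ne o$, then $u_k\epic\I_o+t$.
\item[(E2)] If $u_k\epic u$ in $\convs$ or in $\convf$, then $u_k\to u$ uniformly on compact subsets of the interior of $\dom u$ \cite[Theorem 7.17]{RW98}.
\item[(E3)] The Legendre transform is a bijection from $\convs$ onto $\convf$, and $u_k\epic u$ implies $u_k^*\epic u^*$ \cite[Theorems 11.1, 11.8 and 11.34]{RW98}.
\end{itemize}

The following known lemma contains the easy direction of Theorems \ref{thm:leg}--\ref{thm:lap}.

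\begin{lem}\label{lem:if}
Let $\zeta:\R\to\R$ be continuous. Then $u\mapsto\zeta\circ u^*$ and $f\mapsto\lap f$ are continuous, $\sln$ contravariant valuations on $\convs$ and $\lcsc$, respectively. Moreover,
\[
(\tau_yu)^*=u^*+\ell_y,\quad (u+\ell_y)^*=\tau_yu^*,\quad
\lap(\tau_yf)=e^{\ell_y}\lap f,\quad \lap(e^{-\ell_y}f)=\tau_y\lap f.
\]
\end{lem}

\begin{proof}
Contravariance and the four formulas follow by substitution.

Suppose that $u\wedge v$ is convex and, say, $\min u\le\min v=t$.
The non-empty closed sets $\{u\le t\}$ and $\{v\le t\}$ have a convex union, so they meet.
Hence $\min(u\vee v)=\min v$, while $\min(u\wedge v)=\min u$.
Applying this to $u-\ell_x$ and $v-\ell_x$ and using \eqref{eq:min}, we get
\begin{equation}\label{eq:lattice}
(u\vee v)^*=u^*\wedge v^*,\qquad (u\wedge v)^*=u^*\vee v^*.
\end{equation}
So $u\mapsto\zeta\circ u^*$ is a valuation. It is continuous by (E2) and (E3).

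Now let $u_k\epic u$, fix $x$, and put $R=|x|+1$.
By (E2) and (E3), the functions $u_k^*$ have a common upper bound $C$ on $\{|z|\le R\}$.
Thus $u_k(y)\ge R|y|-C$ and $e^{x\cdot y-u_k(y)}\le e^{C-|y|}$.
In particular, $\lap$ is finite, and it is a valuation by linearity of the integral.
We have $u_k\to u$ in the interior of $\dom u$ by (E2) and outside $\dom u$ by definition, hence almost everywhere.
Dominated convergence shows that $\lap$ is continuous.
\end{proof}

\section{Real-valued valuations}\label{s3}

From now on $n\ge2$.
Let $\V$ be the vector space of continuous valuations $\nu:\convs\to\R$ such that $\nu(u\circ\psi)=\nu(u)$ for all $u$ and all affine maps $\psi$ of determinant $1$.
Let
\[
\V_0=\{\nu\in\V:\ \nu(\I_o+t)=0\text{ for all }t\in\R\}.
\]

\begin{lem}\label{lem:dis}
Let $\nu\in\V_0$.
\begin{itemize}
\item[(a)] If $u\in\convs$ and $\dom u$ is a polytope dissected into $P_1,\dots,P_m$, then $\nu(u)=\sum_i\nu(u+\I_{P_i})$.
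\item[(b)] If $\nu(\I_S+a)=0$ for all simplices $S$ and all affine functions $a$, then $\nu=0$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step i.} \emph{If $\dom u$ lies in a hyperplane, then $\nu(u)=0$.}
By invariance we may assume that $u$ attains its minimum at $o$ and that $\dom u\subset e_n^\perp$.
For $\phi_k=\operatorname{diag}(k,\dots,k,k^{1-n})\in\sln$ we then have $u(\phi_kx)=u(kx)$ for all $x$.
So $u\circ\phi_k\epic\I_o+u(o)$ by (E1), and $\nu(u)=\nu(u\circ\phi_k)\to0$.

\medskip
\textbf{Step ii.} We prove (a).
If a hyperplane cuts a polytope $Q\subset\dom u$ into $n$-dimensional parts $Q^+$ and $Q^-$, the valuation property and Step i give
\[
\nu(u+\I_Q)=\nu(u+\I_{Q^+})+\nu(u+\I_{Q^-}).
\]
Cut $\dom u$, and likewise each $P_i$, successively by all the facet hyperplanes of $P_1,\dots,P_m$.
Both sides of (a) become the sum of $\nu(u+\I_C)$ over the resulting cells $C$ of $\dom u$.

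\medskip
\textbf{Step iii.} We prove (b).
Given $u\in\convs$, take a dense sequence $z_1,z_2,\dots$ in $\epi u$ and define $u_k\in\convs$ by
\[
\epi u_k=[z_1,\dots,z_k]+\big(\{o\}\times[0,\infty)\big).
\]
These sets increase and their union is dense in $\epi u$, so $u_k\epic u$.
The polytope $\dom u_k$ either lies in a hyperplane or can be dissected into simplices on each of which $u_k$ is affine.
By Step i or by (a), $\nu(u_k)=0$. Hence $\nu(u)=0$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:key}
If $\nu\in\V_0$ and $|\nu(u-t)|\le|\nu(u)|$ for all $u\in\convs$ and $t\ge0$, then $\nu=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:dis}(b), it suffices to show that $\nu(\I_S+a)=0$ for a simplex $S=[p_0,\dots,p_n]$ and an affine function $a$.
By continuity we may assume that $a$ is not constant.
Label the vertices so that $a(p_1)=\min_Sa$ and $\delta:=a(p_0)-a(p_1)>0$.
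For $k\ge1$ put
\[
q_k=p_1+k(p_1-p_0),\qquad A_k=[q_k,p_0,p_2,\dots,p_n],\qquad B_k=[q_k,p_1,p_2,\dots,p_n].
\]
Since $p_1$ lies inside the edge $[p_0,q_k]$, the simplex $A_k$ is dissected into $S$ and $B_k$. Therefore
\begin{equation}\label{eq:diff}
\nu(\I_S+a)=\nu(\I_{A_k}+a)-\nu(\I_{B_k}+a).
\end{equation}
We show that both terms on the right tend to $0$.

Let $T_k$ stand for $A_k$ or for $B_k$, and define $r_k>0$ by $V_n(r_k\Delta)=V_n(T_k)$.
Since $V_n(T_k)\le(k+1)V_n(S)$, we have $r_k=O(k^{1/n})$.
Choose an affine map $\psi_k$ with $\psi_k(r_k\Delta)=T_k$ and $\psi_k(o)=q_k$.
Its determinant is $\pm1$, and we make it $1$ by interchanging the images of $r_ke_1$ and $r_ke_2$ if necessary.
The function
\[
w_k=(\I_{T_k}+a)\circ\psi_k-a(q_k)
\]
is linear on $r_k\Delta$ and infinite elsewhere.
Since $a(q_k)=\min_Sa-k\delta$, its value at each vertex $r_ke_i$ is at least $k\delta$. Thus
\[
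w_k(o)=0,\qquad w_k(x)\ge\frac{k\delta}{r_k}\,|x|\quad\text{for all }x\in\R^n.
\]
As $n\ge2$, we have $k/r_k\to\infty$, so $w_k\epic\I_o$ by (E1).
For large $k$ we also have $a(q_k)\le0$, and hence
\[
|\nu(\I_{T_k}+a)|=|\nu(w_k+a(q_k))|\le|\nu(w_k)|\longrightarrow|\nu(\I_o)|=0.
\]
Now \eqref{eq:diff} gives $\nu(\I_S+a)=0$.
\end{proof}

The last lemma of this section is needed only for Theorem \ref{thm:lap}.

\begin{lem}\label{lem:vol}
If $\nu\in\V_0$ and $\nu(\I_\Delta+t)=0$ for all $t\in\R$, then $\nu=0$.
\end{lem}

\begin{proof}
\textbf{Step i.}
For $r>0$ and $s\in\R^n$, let $\Delta_r=[o,re_1,e_2,\dots,e_n]$ and $a_s(x)=s_1+\sum_{i\ge2}(s_i-s_1)x_i$.
The function $G(r,s)=\nu(\I_{\Delta_r}+a_s)$ is continuous.
If $T=[p_0,\dots,p_n]$ is a simplex and $a$ is affine with $a(p_0)=a(p_1)$, then
\begin{equation}\label{eq:G}
\nu(\I_T+a)=G(r,s),\quad\text{where } r=n!\,V_n(T),\ s=(a(p_1),\dots,a(p_n)).
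\end{equation}
Indeed, after interchanging $p_0$ and $p_1$ if necessary, the affine map taking $o,re_1,e_2,\dots,e_n$ to $p_0,\dots,p_n$ has determinant $1$.

Dissect $\Delta_{r+r'}$ into $\Delta_r$ and $[re_1,(r+r')e_1,e_2,\dots,e_n]$.
By \eqref{eq:G}, $G(r+r',s)=G(r,s)+G(r',s)$, and so $G(r,s)=rG(1,s)$ by continuity.
By hypothesis, $G(1,s)=0$ when $s_1=\dots=s_n$.

\medskip
\textbf{Step ii.}
Fix a simplex $S$, an affine function $a$ and $\varepsilon>0$.
By uniform continuity there is $\delta>0$ such that $|G(1,s)|\le\varepsilon$ whenever $s_1,\dots,s_n$ lie in $a(S)$ and differ by at most $\delta$.
Dissect $S$ into simplices on which $a$ varies by at most $\delta$.

We may assume that each of them has an edge on which $a$ is constant.
Indeed, a simplex without such an edge has vertices with $a(p)<a(p')<a(p'')$.
Take $q\in[p,p'']$ with $a(q)=a(p')$.
Splitting the edge $[p,p'']$ at $q$ dissects the simplex into two simplices, both having the edge $[p',q]$.

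Lemma \ref{lem:dis}(a) and Step i now give $|\nu(\I_S+a)|\le\varepsilon\, n!\,V_n(S)$.
Let $\varepsilon\to0$ and apply Lemma \ref{lem:dis}(b).
\end{proof}

\section{Proofs of the main results}\label{s4}

In view of Lemma \ref{lem:if}, it remains to show that a transform with the stated properties has the stated form.
We first pass to its value at the origin.

\begin{lem}\label{lem:origin}
Let $\Z:\convs\to\FF$ be a continuous, $\sln$ contravariant valuation with $\Z(u+\ell_y)=\tau_y\Z u$ and $\Z(\tau_yu)(o)=\Z u(o)$ for all $u$ and $y$.
Then $\mu(u):=\Z u(o)$ defines an element of $\V$, and for all $u\in\convs$ and $x,y\in\R^n$,
\begin{gather}
\Z u(x)=\mu(u-\ell_x),\label{eq:rec}\\
\mu(u)=\Z(u+\ell_x)(x),\qquad \mu(u-x\cdot y)=\Z\big(\tau_y(u+\ell_x)\big)(x).\label{eq:comm}
\end{gather}
\end{lem}

\begin{proof}
The functional $\mu$ is a continuous, translation invariant valuation, and it is $\sln$ invariant because $\phi^to=o$.
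Next, $\mu(u-\ell_x)=(\tau_{-x}\Z u)(o)=\Z u(x)$, which is \eqref{eq:rec}.
To get \eqref{eq:comm}, apply \eqref{eq:rec} to $u+\ell_x$ and to $\tau_y(u+\ell_x)=\tau_y(u-x\cdot y)+\ell_x$.
\end{proof}

\subsection{The Legendre transform}

\begin{proof}[Proof of Theorem \ref{thm:leg}]
Lemma \ref{lem:origin} applies to $\Z$, since $\ell_y(o)=0$.
By \eqref{eq:comm} and the rule $\Z(\tau_yv)=\Z v+\ell_y$, we have $\mu(u-x\cdot y)=\mu(u)+x\cdot y$.
Thus $\mu(u-t)=\mu(u)+t$ for all $t\in\R$.
Put $c=\mu(\I_o)$ and
\[
\nu(u)=\mu(u)-u^*(o)-c.
\]
Then $\nu\in\V$ by Lemma \ref{lem:if}, $\nu(\I_o)=0$, and $\nu(u-t)=\nu(u)$ for all $t\in\R$.
Hence $\nu\in\V_0$, and $\nu=0$ by Lemma \ref{lem:key}.
Finally, \eqref{eq:rec} and \eqref{eq:min} give
\[
\Z u(x)=(u-\ell_x)^*(o)+c=u^*(x)+c.\qedhere
\]
\end{proof}

\subsection{The duality transform and the Laplace transform}

\begin{proof}[Proof of Theorems \ref{thm:dual} and \ref{thm:lap}]
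We have $\Z(\tau_yf)=e^{\sigma\ell_y}\Z f$, with $\sigma=-1$ in Theorem \ref{thm:dual} and $\sigma=1$ in Theorem \ref{thm:lap}.
Apply Lemma \ref{lem:origin} to $u\mapsto\Z(e^{-u})$.
This time \eqref{eq:comm} gives $\mu(u-t)=e^{\sigma t}\mu(u)$ for all $t\in\R$.
Put $c_1=\mu(\I_o)$ and
\[
\nu(u)=\mu(u)-c_1e^{\sigma u^*(o)}.
\]
Then $\nu\in\V$, $\nu(\I_o)=0$ and $\nu(u-t)=e^{\sigma t}\nu(u)$, so $\nu\in\V_0$.

If $\sigma=-1$, then $\nu=0$ by Lemma \ref{lem:key}, and \eqref{eq:rec} gives $\Z f=c_1f^\circ$.

If $\sigma=1$, put $c_2=\nu(\I_\Delta)/V_n(\Delta)$.
The functional $u\mapsto\nu(u)-c_2\lap(e^{-u})(o)$ belongs to $\V_0$ and vanishes at every $\I_\Delta+t$.
It is zero by Lemma \ref{lem:vol}.
For $f=e^{-u}$, formula \eqref{eq:rec} now reads
\[
\Z f(x)=c_1e^{u^*(x)}+c_2\int_{\R^n}e^{x\cdot y-u(y)}\dif y=\frac{c_1}{f^\circ(x)}+c_2\lap f(x).\qedhere
\]
\end{proof}

\section{Dual valuations and the identity transform}\label{s5}

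Li \cite[\S6]{Li23} transferred his results to finite convex functions by means of the dual valuations of \cite{CLMh}.
His argument now applies in the plane as well. We record the counterpart of Theorem \ref{thm:leg}.
Valuations on $\convf$ and their continuity are defined as on $\convs$.

\begin{thm}
Let $n\ge2$. The continuous valuations $\Z:\convf\to\FF$ with
\[
\Z(v\circ\phi)=(\Z v)\circ\phi,\qquad \Z(\tau_yv)=\tau_y\Z v,\qquad \Z(v+\ell_y)=\Z v+\ell_y
\]
for all $v\in\convf$, $\phi\in\sln$ and $y\in\R^n$ are exactly the transforms $\Z v=v+c$ with $c\in\R$.
\end{thm}

\begin{proof}
The transforms $v\mapsto v+c$ clearly have these properties.
Conversely, let $\Z$ have them.
By (E3), \eqref{eq:lattice} and Lemma \ref{lem:if}, the transform $u\mapsto\Z(u^*)$ satisfies the hypotheses of Theorem \ref{thm:leg}.
So $\Z(u^*)=u^*+c$ for all $u\in\convs$, and by (E3) every $v\in\convf$ is of the form $u^*$.
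\end{proof}

\end{document}
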